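\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf The volume entropy, normal metrics and finiteness of the total Q-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.~Li proved that a complete conformal metric on $\mr^n$ with finite total Q-curvature is normal exactly when its volume entropy is finite. We prove this criterion, and the accompanying entropy identity, on an arbitrary closed manifold of even dimension $n\geq4$ with finitely many punctures. Conformal flatness is not assumed, and finiteness of the total Q-curvature becomes a conclusion. In dimension four the only curvature hypothesis is that $Q^-$ is integrable, and a countable set of punctures is forced to be finite. For $n\geq6$ we also assume that $Q^+$ is integrable against the fourth power of the distance to the punctures. This hypothesis cannot be dropped: in every even dimension $n\geq6$ we construct a complete conformal metric on $\mr^n$ with $Q>0$, finite volume entropy and infinite total Q-curvature.
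\end{abstract}

{\bf Keywords:} Total Q-curvature, Normal metric, Volume entropy, Huber's theorem.
\medskip

{\bf MSC2020:} 53C18, 53C20, 31B30.

\section{Introduction}

Let $(M^2,g)$ be a complete open surface whose Gaussian curvature $K$ has integrable negative part. By the theorems of Cohn-Vossen \cite{CV} and Huber \cite{Hu}, the positive part is integrable as well,
\begin{equation}\label{CVH}
\int_MK\ud v_g\leq2\pi\chi(M),
\end{equation}
and $M$ is conformal to a closed surface minus finitely many points. Finn \cite{Fin} computed the deficit in \eqref{CVH} from the geometry of the ends. Only a one-sided bound on the curvature is assumed here, and both finiteness statements are conclusions.

In even dimension $n=2m\geq4$, the Laplacian and the Gaussian curvature are replaced by the critical GJMS operator $P_{g_0}$ \cite{GJMS} and Branson's Q-curvature \cite{Bra}. The operator $P_{g_0}$ has leading part $(-\Delta_{g_0})^m$, annihilates constants and is formally self-adjoint \cite{GZ}. For $g=e^{2u}g_0$ one has
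$$P_{g_0}u+Q_{g_0}=Q_ge^{nu}.$$
Put
$$c_n=\frac{(n-1)!|\ms^n|}{2},\qquad \Gamma(x)=\frac1{c_n}\log\frac1{|x|},$$
so that $(-\Delta)^m\Gamma=\delta_0$ on $\mr^n$. A metric $g=e^{2u}|dx|^2$ on $\mr^n$ with finite total Q-curvature, that is, with $Q_ge^{nu}\in L^1(\mr^n)$, is called normal if
\begin{equation}\label{flat normal}
u(x)=\frac1{c_n}\int_{\mr^n}\log\frac{|y|}{|x-y|}Q_g(y)e^{nu(y)}\ud y+C.
\end{equation}
Chang, Qing and Yang \cite{CQY} extended \eqref{CVH} and Finn's formula to complete normal metrics on $\mr^4$. They also showed that non-negative scalar curvature near infinity implies normality. See \cite{Fa}, \cite{NX} for higher dimensions. Li \cite[Theorem 1.1]{Li1} found a necessary and sufficient condition. A complete metric $e^{2u}|dx|^2$ with finite total Q-curvature is normal if and only if its volume entropy
$$\tau(g)=\limsup_{R\to\infty}\frac{\log V_g(B_R)}{\log|B_R|}$$
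is finite, and in that case
\begin{equation}\label{Li identity}
\tau(g)=1-\alpha_0,\qquad \alpha_0:=\frac1{c_n}\int_{\mr^n}Q_ge^{nu}\ud x.
\end{equation}

Li later covered odd dimensions and studied the volume growth of non-normal metrics \cite{Li2}, and gave another criterion in terms of a conformal mass \cite{Li3}. Li and Xu \cite{LX} studied the volume of geodesic balls of normal metrics. On a domain in an arbitrary closed four-manifold, Tang \cite{Ta} recently showed that normality, in the sense of Definition \ref{def normal} below, is equivalent to at most Euclidean growth of geodesic balls together with the existence of a proper blow-down. These criteria all assume that the total Q-curvature is finite. Finiteness of the singular set in dimension four was proved under scalar curvature hypotheses by Chang, Qing and Yang \cite{CQY2} and by Ma and Qing \cite{MQ}. The latter need only $R_g\geq0$ and $Q_g^-\in L^1$ near the singular set.

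Our aim is to remove conformal flatness from Li's theorem, and to decide whether Huber's one-sided hypothesis can replace finite total Q-curvature. Throughout, $(X,g_0)$ is a closed connected Riemannian manifold of even dimension $n=2m\geq4$, the set $\Lambda\subset X$ is compact and non-empty, and $g=e^{2u}g_0$ is a smooth metric on $M=X\setminus\Lambda$. We write $P=P_{g_0}$ and $\rho=d_{g_0}(\cdot,\Lambda)$, and $V_g$ is the volume with respect to $g$. Euclidean balls about the origin are denoted by $B_r$, and $A_r=B_{2r}\setminus B_r$. The symbol $\fint$ denotes an average, superscripts $\pm$ denote positive and negative parts, and $c,C$ are positive constants whose values may change.

Define the volume entropy of $g$, and the entropy of the end at an isolated point $p\in\Lambda$, by
$$\tau(g)=\limsup_{\ep\to0}\frac{\log V_g(\{\rho>\ep\})}{n\log(1/\ep)},\qquad
\tau_p(g)=\limsup_{\ep\to0}\frac{\log V_g(\{\ep<d_{g_0}(\cdot,p)<r_0\})}{n\log(1/\ep)},$$
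where $r_0>0$ is small and fixed.

\begin{definition}\label{def normal}
The metric $g$ is \emph{normal} if $\Lambda$ is finite, $\int_M|Q_g|\ud v_g<\infty$, $u\in L^1(X)$, and there are real numbers $\beta_p$ such that
\begin{equation}\label{normal}
Pu+Q_{g_0}=Q_ge^{nu}+c_n\sum_{p\in\Lambda}\beta_p\delta_p
\end{equation}
in the sense of distributions on $X$.
\end{definition}

For the round sphere with $\Lambda=\{p\}$, stereographic projection turns $\tau(g)$ into Li's entropy. The two notions of normality also agree. Indeed, $P$ then has only constants in its kernel and has Green's function $c_n^{-1}\log(1/|\xi-\xi'|)$. So \eqref{normal} says that
$$u(\xi)=\frac1{c_n}\int_M\log\frac1{|\xi-\xi'|}Q_g(\xi')\ud v_g(\xi')+(2-\alpha_0)\log\frac1{|\xi-p|}+C,$$
and this becomes \eqref{flat normal} under the projection.

\begin{theorem}\label{thm main}
Let $\Lambda$ be finite and let $g$ be complete with $\int_MQ_g^-\ud v_g<\infty$. If $n\geq6$, suppose also that
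\begin{equation}\label{weight}
\int_M\rho^4Q_g^+\ud v_g<\infty.
\end{equation}
\begin{enumerate}[(i)]
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $g$ has finite total Q-curvature and is normal;
\item $\tau(g)<\infty$;
\item $\log V_g(\{\rho>\ep\})=o(\ep^{-2})$ as $\ep\to0$.
\end{enumerate}
\item If they hold, then each $\tau_p(g)$ is a limit, $\tau_p(g)=\beta_p-1\geq0$, $\tau(g)=\max_p\tau_p(g)$, and
\begin{equation}\label{identity}
\sum_{p\in\Lambda}\bigl(1+\tau_p(g)\bigr)=\frac1{c_n}\left(\int_XQ_{g_0}\ud v_{g_0}-\int_MQ_g\ud v_g\right).
\end{equation}
\end{enumerate}
\end{theorem}

Nothing is assumed about the Weyl tensor, the scalar curvature or the kernel of $P$. On Euclidean space the theorem reads as follows.

\begin{corollary}
Let $g=e^{2u}|dx|^2$ be complete on $\mr^n$, $n\geq4$ even, with $Q_g^-e^{nu}\in L^1$. If $n\geq6$, suppose also that $(1+|x|)^{-4}Q_g^+e^{nu}\in L^1$. If $\log V_g(B_R)=o(R^2)$, in particular if $\tau(g)<\infty$, then $Q_ge^{nu}\in L^1$, and \eqref{flat normal} and \eqref{Li identity} hold.
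\end{corollary}

In dimension four, finiteness of the set of ends can be made a conclusion too.

\begin{theorem}\label{thm four}
Let $n=4$, let $\Lambda$ be at most countable, and let $g$ be complete with $\int_MQ_g^-\ud v_g<\infty$. Then $\tau(g)<\infty$ if and only if $g$ is normal. In that case $\Lambda$ is finite, $Q_g$ is integrable, and, with $W_g$ the Weyl tensor,
\begin{equation}\label{GBC}
\chi(M)-\frac1{8\pi^2}\int_M\Bigl(Q_g+\frac14|W_g|^2\Bigr)\ud v_g=\sum_{p\in\Lambda}\tau_p(g).
\end{equation}
\end{theorem}

One would like to delete \eqref{weight} in every dimension, and to allow any small set $\Lambda$. The next theorem shows that neither is possible.

\begin{theorem}\label{thm examples}
\begin{enumerate}[(i)]
\item For every even $n\geq6$ there is a complete metric $g=e^{2u}|dx|^2$ on $\mr^n$ with $Q_g>0$, $\tau(g)<\infty$ and $\int Q_g\ud v_g=+\infty$. For $n=6$ it can be chosen with $\int(1+|x|)^{-5}Q_g\ud v_g<\infty$.
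\item There is a complete metric $g=e^{2u}|dx|^2$ on $\mr^4$ with $Q_g<0$, $\tau(g)<\infty$ and $\int Q_g\ud v_g=-\infty$.
\item For every even $n\geq4$ there are Cantor sets $\Lambda\subset\ms^n$ of arbitrarily small Hausdorff dimension such that $\ms^n\setminus\Lambda$ carries a complete conformal metric with $\tau(g)<\infty$ and $Q_g\geq0$ near $\Lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n=2$, normality follows from completeness and $K^-\in L^1$ alone \cite{Hu}. Thus, among even dimensions, \emph{Li's theorem holds with $Q_g^-\in L^1$ in place of $Q_g\in L^1$ if and only if $n=2$ or $n=4$.} By (ii), one cannot replace $Q_g^-$ by $Q_g^+$ in Theorem \ref{thm four}. By (i), the exponent $4$ in \eqref{weight} is the largest integer that works in all dimensions. The rate in (c) is optimal, because of the complete, Q-flat, non-normal metric $e^{2|x|^2}|dx|^2$ (see \cite{Li2}). We do not determine the best real exponent in \eqref{weight} for a given $n\geq6$, and we do not treat odd dimensions.
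\end{remark}

The proof uses potentials whose kernels are Taylor remainders. This device is familiar from B\^ocher-type theorems for polyharmonic inequalities \cite{FKM}, \cite{GMT}. As in \cite{Li1}, a leading homogeneous term is excluded by following a ray on which it is negative. That argument does not show that $Q_g^+$ is integrable. For this we restrict the potential to a two-dimensional plane, on which $\log|x-y|$ is subharmonic, and apply \eqref{CVH} there.

The paper is organized as follows. Section \ref{sec potential} contains the estimates for potentials. In Section \ref{sec criterion} we prove a local criterion for normality and deduce Theorem \ref{thm main}. Theorem \ref{thm four} is proved in Section \ref{sec four}, and Theorem \ref{thm examples} in Section \ref{sec examples}.

\section{Logarithmic potentials near a puncture}\label{sec potential}

Fix $p\in X$ and use $g_0$-normal coordinates centered at $p$. We work in $B=B_{r_0}$, where $r_0<1/10$ is small compared with the injectivity radius, and put $B^*=B\setminus\{0\}$. Functions are identified with distributions by means of $\ud v_{g_0}$. The operator $P-(-\Delta_{g_0})^m$ is real and formally self-adjoint, so its order cannot be the odd number $n-1$. It is therefore at most $n-2$.

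For a kernel $F(x,y)$ and $x\neq0$, set
$$F_k(x,y)=F(x,y)-\sum_{|\gamma|<k}\frac{y^\gamma}{\gamma!}\partial_y^\gamma F(x,0),\qquad F_0=F.$$
The notation $\Gamma_k$ refers to the kernel $\Gamma(x-y)$.

\begin{lemma}\label{lem kernel}
There is a kernel $G$ on $X\times X$, smooth off the diagonal, such that $P_xG(x,y)-\delta_y$ is a smooth function of $(x,y)$, and such that $E(x,y)=G(x,y)-\Gamma(x-y)$ satisfies, for $x\in B^*$ and $y\in B\setminus\{x\}$,
\begin{gather}
|E|\leq C,\qquad|\partial_y^\gamma E(x,0)|\leq C_\gamma|x|^{1-|\gamma|}\quad(|\gamma|\geq1),\label{E1}\\
|E_1|\leq C|y|,\qquad|E_2|\leq C|y|^2\log\frac1{|x|},\qquad|E_4|\leq C\frac{|y|^4}{|x|^2}.\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
Write $d=d_{g_0}(x,y)$. Let $G^\circ$ be a kernel which is smooth off the diagonal and equals $c_n^{-1}\log(1/d)$ near it. It defines a classical pseudodifferential operator of order $-n$. In normal coordinates centered at $y$ we have $G^\circ(x,y)=\Gamma(x)$ and $\Delta_{g_0}=\Delta+O(|x|^2)\partial^2+O(|x|)\partial$. Hence $PG^\circ=I+R$, where the kernel of $R$ is a function of size $O(d^{2-n})$. Since $R$ is classical, it has order at most $-2$.

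Let $G$ be a parametrix of $P$. Then $S=G-G^\circ$ equals $-GR$ up to a smoothing operator, so it has order at most $-n-2$. By the standard kernel estimates \cite[Chapter VI, \S4]{St}, its kernel is $C^1$ and
$$|\nabla_y^jS|\leq C_j|x-y|^{2-j}\qquad(j\geq3).$$
Integrating the case $j=3$ along segments pointing at $x$ and arcs centered at $x$ gives
\begin{equation}\label{S2}
|\nabla_y^2S(x,0)|\leq C\log\frac1{|x|},\qquad
|\nabla_y^2S(x,y)-\nabla_y^2S(x,0)|\leq C+C\Bigl|\log\frac{|x-y|}{|x|}\Bigr|.
\end{equation}

Return to the coordinates centered at $p$. The smooth function $D=d^2-|x-y|^2$ vanishes to second order on $\{x=y\}$. It also does so on $\{y=0\}$, since there $d^2=|x|^2$ and $\nabla_yd^2=-2x$. Thus $|D|\leq C|y|^2|x-y|^2$. We have
$$E=E'+S,\qquad E'=-\frac1{2c_n}\log\Bigl(1+\frac D{|x-y|^2}\Bigr).$$
So $|E'|\leq C|y|^2$. Since $D$ vanishes to fourth order at $(0,0)$, also $|\partial_y^\gamma E'|\leq C_\gamma|x|^{2-|\gamma|}$ for $|y|\leq|x|/2$. This proves \eqref{E1} and the bound for $E_1$. With Taylor's formula it proves the rest of \eqref{E2} when $|y|\leq|x|/2$.

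Let $|y|\geq|x|/2$ and $s_0=x\cdot y/|y|^2$. For $0\leq s\leq1$ we have $\frac12|s-s_0|\leq|x-sy|/|x|\leq3|y|/|x|$. Insert this and \eqref{S2} in
$$S_3(x,y)=\int_0^1(1-s)\bigl[\nabla_y^2S(x,sy)-\nabla_y^2S(x,0)\bigr](y,y)\ud s.$$
As $|E_3'|\leq C|y|^2$, we obtain $|E_3|\leq C|y|^2\log(4|y|/|x|)$. The quadratic and cubic Taylor terms of $E$ are $O(|y|^2\log(1/|x|))$ and $O(|y|^3/|x|)$ respectively. The bounds for $E_2$ and $E_4$ follow.
\end{proof}

Let $k\in\{0,1,2,4\}$, and let $\mu$ be a signed Radon measure on $B^*$ with $\int|y|^k\ud|\mu|<\infty$. Define
$$\cL_k\mu(x)=\int_{B^*}G_k(x,y)\ud\mu(y).$$

\begin{lemma}\label{lem potential}
On $B^*$, the distribution $P\cL_k\mu-\mu$ is the restriction of a smooth function on $B$. The function $\cL_k\mu$ is continuous wherever $\mu$ has a locally bounded density. Put $\omega_k(r)=r^{-k}$ for $k\geq1$ and $\omega_0(r)=\log(1/r)$. Then, as $r\to0$,
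$$\frac{\cL_k\mu(r\theta)}{\omega_k(r)}\to0\qquad\text{in }L^1(\ms^{n-1})\text{ and for almost every }\theta\in\ms^{n-1}.$$
\end{lemma}

\begin{proof}
Let $\ell(x,y)=\log^+\frac{|x|}{2|x-y|}$, which vanishes unless $|x|/2<|y|<3|x|/2$. For $k\geq1$,
$$|\Gamma_k(x,y)|\leq\begin{cases}C(|y|/|x|)^k,&|y|\leq|x|/2,\\ C(|y|/|x|)^{k-1}\log(4|y|/|x|)+C\ell(x,y),&|y|\geq|x|/2.\end{cases}$$
We also have
\begin{equation}\label{G0}
|G(x,y)|\leq C\log\frac1{|x|}+\frac1{c_n}\ell(x,y).
\end{equation}
Together with \eqref{E2}, this gives in all cases
$$\frac{|G_k(r\theta,y)|}{\omega_k(r)}\leq C|y|^k\bigl(1+\ell(r\theta,y)\bigr)\leq C|y|^k\Bigl(1+\log\frac1{\sin\angle(\theta,y)}\Bigr).$$
For fixed $y\neq0$ the left side tends to zero. The right side does not depend on $r$ and is integrable for $\ud\theta\,\ud|\mu|(y)$. Fubini's theorem and dominated convergence give both limits.

The same bounds give the continuity statement and allow us to apply $P$ under the integral sign, in the sense of distributions. If $\Theta=P_xG-\delta_y$, then $P\cL_k\mu-\mu=\int\Theta_k(\cdot,y)\ud\mu(y)$ on $B^*$. This is smooth on $B$, because every $x$-derivative of $\Theta_k$ is $O(|y|^k)$.
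\end{proof}

The next lemma is proved by the Jensen argument of \cite{BM}, as is its Euclidean counterpart in \cite{Li1}.

\begin{lemma}\label{lem volume}
If $\mu$ is finite, then $\fint_{A_r}e^{n\cL_0\mu}\ud x=r^{o(1)}$ as $r\to0$.
\end{lemma}

\begin{proof}
The lower bound follows from Jensen's inequality and Lemma \ref{lem potential}. For the upper bound, use \eqref{G0} for $y$ in a small ball about $0$, which has small $|\mu|$-measure. For $y$ outside that ball, $G(x,y)$ stays bounded as $x\to0$. Hence, uniformly for $x\in A_r$,
$$n\cL_0\mu(x)\leq o(1)\log\frac1r+\frac n{c_n}\int_{B_{3r}}\log^+\frac r{|x-y|}\ud|\mu|(y).$$
For small $r$ we have $n|\mu|(B_{3r})\leq c_n$. If the last term is not zero, Jensen's inequality bounds its exponential by $\fint_{B_{3r}}(1+r/|x-y|)\ud|\mu|(y)$. The average of this over $x\in A_r$ is bounded.
\end{proof}

We also need to know that a one-sided bound excludes essential singularities.

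\begin{lemma}\label{lem pole}
Let $h\in C^\infty(B^*)$. Suppose that $Ph$ extends smoothly to $B$, and that $|x|^4h^+$ is integrable near $0$. Then, for some $l\geq0$, constants $a_\gamma$ and $h_0\in C^\infty(B)$,
$$h=\sum_{|\gamma|\leq l}a_\gamma\partial_y^\gamma G(\cdot,0)+h_0.$$
Moreover, we can arrange that either $l=0$, or the function $H=\sum_{|\gamma|=l}a_\gamma(-\partial)^\gamma\Gamma$, which is homogeneous of degree $-l$, is not identically zero on $\mr^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $r=|x|$. Since $|\nabla r|_{g_0}=1$ and $P1=0$, a radial function $\phi$ satisfies
$$(-1)^mP\phi=\phi^{(n)}+\sum_{j=1}^{n-1}O(r^{j-n})\phi^{(j)}.$$
Take $\phi=((r-\ep)^+)^L$ with an integer $L\geq n+4$. Then $0\leq r^{j-n}\phi^{(j)}\leq\phi^{(n)}/(L-n+1)$ for $j<n$. So for a large $L$, independent of $\ep$,
$$\tfrac12\phi^{(n)}\leq(-1)^mP\phi\leq2\phi^{(n)}.$$
Let $\chi\in C_c^\infty(B)$ equal $1$ on $B_{r_0/2}$. Testing $Ph$ against $\chi\phi$ shows that $\int_{B_{r_0/2}}hP\phi\,\ud v_{g_0}$ is bounded independently of $\ep$. Therefore
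$$\int_{B_{r_0/2}}h^-\phi^{(n)}\ud v_{g_0}\leq C+4\int_{B_{r_0/2}}h^+\phi^{(n)}\ud v_{g_0}\leq C.$$
Letting $\ep\to0$, we see that $|x|^{L-n}h$ is integrable near $0$. By subtracting Taylor polynomials from test functions, we can thus extend $h$ to a distribution $\tilde h$ on $B$.

Up to a smooth function, $P\tilde h$ is supported at $0$, so it has the form $\psi\mapsto\sum_{|\gamma|\leq l}a_\gamma\partial^\gamma\psi(0)$. Choose the extension for which $l\geq0$ is least. Elliptic regularity gives the stated formula for $h$.

Suppose that $l\geq1$ and that $H$ vanishes off the origin. As a Euclidean distribution, $H$ is then a functional $T\psi=(q(\partial)\psi)(0)$ with $q$ a polynomial. From $(-\Delta)^m\Gamma=\delta_0$ we get $q(\xi)(-|\xi|^2)^m=\sum_{|\gamma|=l}a_\gamma\xi^\gamma$. The principal part of $P$ at $0$ is $(-\Delta)^m$, so
$$T(P\psi)=\sum_{|\gamma|=l}a_\gamma\partial^\gamma\psi(0)+\text{derivatives of $\psi$ at $0$ of order less than }l.$$
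The extension $\tilde h-T$ contradicts the minimality of $l$.
\end{proof}

\section{A criterion for normal solutions}\label{sec criterion}

For use in Section \ref{sec four}, we allow other punctures to accumulate at the origin. The setting of Theorem \ref{thm local} and Lemma \ref{lem test} is as follows. The set $Z\subset B^*$ has no accumulation point other than $0$. The function $u$ is locally integrable in a neighborhood of $\overline B\setminus\{0\}$ and smooth there outside $Z$. In that neighborhood $Pu$ is a signed Radon measure. We denote its restriction to $B^*$ by $\mu$, and assume that $\mu^-$ is finite.

\begin{theorem}\label{thm local}
Suppose that
\begin{enumerate}
\item[(H1)] every curve in $B^*\setminus Z$ tending to $0$ has infinite length for $e^{2u}g_0$;
\item[(H2)] $\fint_{A_r}u^+\ud x=o(r^{-2})$ as $r\to0$;
\item[(H3)] $\int|y|^4\ud\mu^+<\infty$.
\end{enumerate}
Then $\mu$ is finite, and there is $\beta\geq1$ such that
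\begin{equation}\label{local normal}
u-\cL_0\mu-c_n\beta G(\cdot,0)\in C^\infty(B).
\end{equation}
In particular, $u\in L^1(B)$ and $Pu=\mu+c_n\beta\delta_0$ on $B$.
\end{theorem}

\begin{proof}
We lower the exponent in (H3) from $4$ to $2$, and then to $0$.

\medskip
{\bf Step 1.} \emph{If $k\in\{1,2,4\}$ and $\int|y|^k\ud|\mu|<\infty$, then on $B^*\setminus Z$}
\begin{equation}\label{decomposition}
u=\cL_k\mu+\sum_{|\gamma|<k}a_\gamma\partial_y^\gamma G(\cdot,0)+h_0,\qquad h_0\in C^\infty(B).
\end{equation}

By (H2), Lemma \ref{lem potential} and elliptic regularity, Lemma \ref{lem pole} applies to $h=u-\cL_k\mu$. Suppose that $l\geq k$. By \eqref{E1} and Lemma \ref{lem potential},
$$r^lu(r\theta)\to H(\theta)\qquad\text{in }L^1(\ms^{n-1})\text{ and for almost every }\theta.$$
Almost every ray misses the countable set $Z$. If $H$ were negative somewhere, then $u$ would tend to $-\infty$ along such a ray, contrary to (H1). So $H\geq0$. If $l=1$, then $H$ is odd and hence zero. If $l\geq2$, then (H2) gives $H\leq0$, and again $H$ is zero. This contradicts Lemma \ref{lem pole}, so $l<k$.

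\medskip
{\bf Step 2.} \emph{We have $\int|y|^2\ud|\mu|<\infty$.}

Put $\psi(y)=\fint_{\ms^{n-1}}\Gamma_4(\theta,y)\ud\theta$, and average \eqref{decomposition} with $k=4$ over $\partial B_r$. For $|\gamma|=3$ the function $\partial^\gamma\Gamma$ is odd and has mean zero. So \eqref{E1}, \eqref{E2} and the scale invariance of $\Gamma_4$ give
\begin{equation}\label{mean}
r^2\fint_{\partial B_r}u=\int r^2\psi(y/r)\ud\mu(y)+O(1).
\end{equation}
The continuous radial function $y\mapsto\fint\log(1/|\theta-y|)\ud\theta$ is smooth near $0$ and vanishes at $0$. Its Laplacian is $-(n-2)\fint|\theta-y|^{-2}\ud\theta$. Hence
$$c_n\psi(y)=\fint\log\frac1{|\theta-y|}\ud\theta+\frac{n-2}{2n}|y|^2,\qquad
c_n\Delta\psi=(n-2)\Bigl(1-\fint\frac{\ud\theta}{|\theta-y|^2}\Bigr).$$
Newton's formula gives $\fint|\theta-y|^{2-n}\ud\theta\leq1$. Since $n\geq4$, H\"older's inequality shows that $\Delta\psi\geq0$. As $\psi$ is radial and $\psi(0)=0$, we conclude that
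$$0\leq\psi(y)\leq C|y|^2,\qquad\lim_{r\to0}r^2\psi(y/r)=\frac{n-2}{2nc_n}|y|^2.$$
By (H2), the left side of \eqref{mean} is bounded above along a sequence $r\to0$. The contribution of $\mu^-$ is bounded. Fatou's lemma now gives $\int|y|^2\ud\mu^+<\infty$.

\medskip
{\bf Step 3.} \emph{The measure $\mu$ is finite.}

Use \eqref{decomposition} with $k=2$. By \eqref{E1} and \eqref{E2}, there are $a\in\mr^n$ and $C_0>0$ such that $u\leq v$ on $\overline B_{r_0/2}\setminus(Z\cup\{0\})$, where
$$v(x)=\frac1{c_n}\int\Bigl(\log\frac{|x|}{|x-y|}-\frac{x\cdot y}{|x|^2}\Bigr)\ud\mu(y)+\frac{a\cdot x}{|x|^2}+C_0\log\frac1{|x|}.$$
On $B^*\setminus Z$ the measure $\mu$ has a smooth Lebesgue density, and $(-\Delta)^mv$ equals that density. So $v$ is smooth there.

Choose a two-dimensional linear subspace $\Pi$ which misses $Z$. Then $|\mu|(\Pi)=0$. Give the punctured disc $\Omega=\Pi\cap\overline B_{r_0/2}\setminus\{0\}$ the metric $e^{2v}|dx|^2$, and cap off its outer boundary smoothly with a disc. By (H1) and $u\leq v$, the resulting surface is complete.

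The functions $\log|x|$ and $x\cdot y/|x|^2$ are harmonic on $\Pi\setminus\{0\}$. So the Gaussian curvature satisfies
\begin{equation}\label{Gauss}
Ke^{2v}=-\Delta_\Pi v=\int J(x,y)\ud\mu(y),\qquad J(x,y)=\frac{2\,\mathrm{dist}(y,\Pi)^2}{c_n|x-y|^4},
\end{equation}
as distributions in the interior of $\Omega$. Fubini's theorem applies here because the integral of $|\Gamma_2(\cdot,y)|$ over a compact subset of $\Pi\setminus\{0\}$ is $O(|y|^2)$. For $y\notin\Pi$, direct integration gives
$$\int_\Pi J(x,y)\ud x=\frac{2\pi}{c_n},\qquad\text{and}\qquad\int_\Omega J(x,y)\ud x\geq\frac\pi{c_n}\quad\text{if }|y|<\frac{r_0}4.$$
Since $J\geq0$ and $\mu^-$ is finite, $K^-$ is integrable. By the theorem of Cohn-Vossen and Huber, so is $K^+$. Then \eqref{Gauss} yields
$$\frac\pi{c_n}\mu^+(B_{r_0/4})\leq\int_\Omega K^+e^{2v}\ud x+\frac{2\pi}{c_n}\mu^-(B^*)<\infty.$$

\medskip
{\bf Step 4.} Now \eqref{decomposition} holds with $k=1$. Since $\cL_1\mu=\cL_0\mu-\mu(B^*)G(\cdot,0)$, this is \eqref{local normal} for some real $\beta$. By Lemma \ref{lem potential}, $u(r\theta)=(\beta+o(1))\log(1/r)$ for almost every $\theta$, so (H1) forces $\beta\geq1$. Finally, $Pu-\mu-c_n\beta\delta_0$ is smooth on $B$ and zero on $B^*$, hence zero.
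\end{proof}

In dimension four, (H3) follows from (H2) by the next lemma.

\begin{lemma}\label{lem test}
Let $n=4$, let $r_0$ be sufficiently small, and put $\phi_\ep=((|x|-\ep)^+)^4$. For $0<\ep<r_0/2$, and with $C$ independent of $\ep$,
$$\int_{B^*}\phi_\ep\ud\mu^+\leq C+C\int_{\ep<|x|<r_0/2}u^+\ud x.$$
\end{lemma}

\begin{proof}
For $r=|x|>\ep$, let $s=1-\ep/r\in(0,1)$. Then
$$\Delta^2\phi_\ep=\phi_\ep''''+\frac6r\phi_\ep'''+\frac3{r^2}\phi_\ep''-\frac3{r^3}\phi_\ep'=24+144s+36s^2-12s^3\geq24.$$
The fourth order coefficients of $P-\Delta^2$ vanish at $0$, and $|\partial^\gamma\phi_\ep|\leq Cr^{4-|\gamma|}$ for $|\gamma|\leq4$. So $(P-\Delta^2)\phi_\ep=O(r)$ uniformly in $\ep$. For small $r_0$ it follows that $0\leq P\phi_\ep\leq C$ on $B\setminus\overline B_\ep$.

Let $\chi\in C_c^\infty(B)$ equal $1$ on $B_{r_0/2}$. The function $\chi\phi_\ep$ is $C^{3,1}$ with compact support in $B^*$. By mollification,
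$$\int\chi\phi_\ep\ud\mu=\int uP(\chi\phi_\ep)\ud v_{g_0}.$$
The contributions of $\mu^-$ and of $B\setminus B_{r_0/2}$ are bounded, and $uP\phi_\ep\leq Cu^+$.
\end{proof}

{\bf Proof of Theorem \ref{thm main}:}
\begin{proof}
Clearly (b) implies (c). Assume (c) and fix $p\in\Lambda$. We apply Theorem \ref{thm local} with $Z=\emptyset$ and $\mu=(Q_ge^{nu}-Q_{g_0})\ud v_{g_0}$. Completeness gives (H1). Jensen's inequality gives (H2), since
$$n\fint_{A_r}u^+\ud x\leq\log\Bigl(1+\fint_{A_r}e^{nu}\ud x\Bigr)=o(r^{-2}).$$
For $n\geq6$, (H3) follows from \eqref{weight}. For $n=4$, (H2) implies $u^+\in L^1(B)$, and (H3) follows from Lemma \ref{lem test} as $\ep\to0$. Applying Theorem \ref{thm local} at each point of $\Lambda$ proves (a).

Assume (a). By elliptic regularity, \eqref{local normal} holds near each $p$ with $\beta=\beta_p$. As in Step 4, $\beta_p\geq1$. Lemma \ref{lem volume} gives
$$V_g(A_r)=r^{n(1-\beta_p)+o(1)}.$$
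Summing over dyadic annuli, we get $V_g(B\setminus B_\ep)=\ep^{-n(\beta_p-1)+o(1)}$. Thus $\tau_p(g)$ is a limit and equals $\beta_p-1$, and $\tau(g)=\max_p\tau_p(g)<\infty$. This proves (b). Testing \eqref{normal} against the constant function $1$ gives \eqref{identity}.
\end{proof}

\section{Countable singular sets in dimension four}\label{sec four}

Each isolated puncture carries a mass of at least $c_4=8\pi^2$. We treat these masses as part of the positive Q-curvature. The main task is to verify (H2) and (H3) at an accumulation point, where $\rho$ may be much smaller than $|x|$.

\medskip
{\bf Proof of Theorem \ref{thm four}:}
\begin{proof}
We show that $\tau(g)<\infty$ forces $\Lambda$ to be finite. The equivalence then follows from Theorem \ref{thm main}. Formula \eqref{GBC} follows from \eqref{identity}, the conformal invariance of $|W|^2\ud v$, the relation $\chi(M)=\chi(X)-\#\Lambda$, and the Chern--Gauss--Bonnet formula
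$$\int_X\Bigl(Q_{g_0}+\frac14|W_{g_0}|^2\Bigr)\ud v_{g_0}=8\pi^2\chi(X).$$

Suppose that $\Lambda$ is infinite. Its set of accumulation points is non-empty, compact and countable, so it has an isolated point $p$ by Baire's theorem. Choose $B$ about $p$ so that $\overline B$ contains no other accumulation point and $\partial B$ misses $\Lambda$. Then $Z=\Lambda\cap B^*$ is infinite and consists of isolated points of $\Lambda$. The proof of (c)$\Rightarrow$(a) above is local and applies at each $q\in Z$. So we are in the setting of Section \ref{sec criterion}, with
\begin{equation}\label{atoms}
\mu=(Q_ge^{4u}-Q_{g_0})\ud v_{g_0}+c_4\sum_{q\in Z}\beta_q\delta_q,\qquad\beta_q\geq1,
\end{equation}
and (H1) holds.

Since $\tau(g)<\infty$, the function $f=\rho^Ne^{4u}$ is integrable for some $N>0$. On $B_{r_0/2}$ we have $4u^+\leq\log(1+f)+N\log(1/\rho)$ and $\rho(x)\geq c\min\{|x|,\mathrm{dist}(x,Z)\}$. Hence, whenever $0<t\leq|x|<r_0/2$,
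\begin{equation}\label{u plus}
u^+(x)\leq\log(1+f(x))+C\log\frac1t+C\sum_{q\in Z}\log^+\frac t{|x-q|}.
\end{equation}

First take $t=\eta(|x|-\ep)$ for $|x|>\ep$, where $0<\eta<1/2$. If $|x-q|<t$, then $|q|-\ep\geq(|x|-\ep)/2$, and so $t\leq2\eta(|q|-\ep)$. Also $\int_{\mr^4}\log^+(T/|x|)\ud x=CT^4$ for every $T>0$. Integrating \eqref{u plus} and using \eqref{atoms}, we obtain
$$\int_{\ep<|x|<r_0/2}u^+\ud x\leq C_\eta+C\eta^4\sum_{q\in Z}\phi_\ep(q)\leq C_\eta+C\eta^4\int\phi_\ep\ud\mu^+.$$
Here $C_\eta$ is independent of $\ep$, and $C$ is independent of $\ep$ and $\eta$. The last integral is finite for each $\ep$. So for small $\eta$ it can be absorbed in the left side of Lemma \ref{lem test}. Letting $\ep\to0$ gives (H3). In particular $\sum_{q\in Z}|q|^4<\infty$, so at most $Cr^{-4}$ points of $Z$ satisfy $|q|\geq r/2$.

Next take $t=r^2$ in \eqref{u plus}, for $x\in A_r$. Only the points just counted contribute to the sum, and each contributes at most $Cr^8$ to its integral. By Jensen's inequality,
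$$\fint_{A_r}u^+\ud x\leq\log(1+Cr^{-4})+C\log\frac1r+C=o(r^{-2}).$$
This is (H2). By Theorem \ref{thm local}, $\mu$ is finite. This contradicts \eqref{atoms}, because $Z$ is infinite.
\end{proof}

\section{Examples}\label{sec examples}

For parts (i) and (ii) of Theorem \ref{thm examples}, we make $u$ very negative except near a hypersurface which every divergent curve must meet infinitely often. Write
$$x=r\theta,\qquad\theta=(\theta',\theta'')\in\ms^{n-1}\subset\mr^m\times\mr^m,\qquad z(\theta)=|\theta'|^2-|\theta''|^2\in[-1,1].$$

\begin{lemma}\label{lem wall}
Let $\kappa>1$ and $\sigma\in\{1,-1\}$. Let $F(s,\theta)\geq0$ be smooth on $[-1,1]\times\ms^{n-1}$ and vanish when $z(\theta)=s$. Suppose that
$$\sigma(-\Delta)^m\bigl(r^\kappa F(s,\theta)\bigr)<0\quad\text{on }\mr^n\setminus\{0\}$$
for each fixed $s$. Then there is a complete metric $g=e^{2u}|dx|^2$ on $\mr^n$ with $\tau(g)\leq\kappa+1$ and
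\begin{equation}\label{Q growth}
c(1+r)^{\kappa-n}\leq\sigma Q_ge^{nu}\leq C(1+r)^{\kappa-n}.
\end{equation}
\end{lemma}

\begin{proof}
Put $w=r^\kappa F(\sin(\delta\log r),\theta)\geq0$. The operator $r^n(-\Delta)^m$ is a polynomial in $r\partial_r$ and $\Delta_{\ms^{n-1}}$. Each derivative $r\partial_r$ falling on $\sin(\delta\log r)$ produces a factor $\delta$. So for a small fixed $\delta>0$,
$$cr^{\kappa-n}\leq-\sigma(-\Delta)^mw\leq Cr^{\kappa-n}.$$
Let $\zeta$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Choose $0\leq f\in C_c^\infty(\mr^n)$ so large on $\overline B_2$ that $f-\sigma(-\Delta)^m(\zeta w)>0$ everywhere. Set
$$u=-\zeta w+\sigma\Gamma*f+\Bigl(\kappa+\frac\sigma{c_n}\int f\Bigr)\zeta\Bigl(\frac xR\Bigr)\log\frac rR.$$
Applied to the last term, $(-\Delta)^m$ gives a function of size $O(R^{-n})$ supported in $\{R\leq r\leq2R\}$. Thus \eqref{Q growth} holds for a large fixed $R$. At infinity $u=-w+\kappa\log r+O(1)$, so $\tau(g)\leq\kappa+1$.

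The function $z(\theta)-\sin(\delta\log r)$ is non-positive on the spheres where the sine equals $1$, and non-negative on those where it equals $-1$. So every divergent curve passes through points $x_j\to\infty$ at which $w=0$. Since $|\nabla w|\leq Cr^{\kappa-1}$, we have $w\leq C$ on the ball of radius $|x_j|^{1-\kappa}$ about $x_j$. There $e^u\geq c|x_j|^\kappa$. The curve needs $g$-length at least $c|x_j|$ to leave this ball, so $g$ is complete.
\end{proof}

{\bf Proof of Theorem \ref{thm examples} (i) and (ii):}
\begin{proof}
One has
$$\Delta_{\ms^{n-1}}\varphi(z)=4(1-z^2)\varphi''-4mz\varphi'.$$
Hence the monic polynomial $Y_j(z)$ of degree $j$ in the orthogonal family for the weight $(1-z^2)^{m/2-1}$ is a spherical harmonic of degree $2j$. In particular $Y_1=z$ and $Y_2=z^2-\frac1{m+1}$. Applying $-\Delta$ repeatedly, we find
$$(-\Delta)^m(r^\kappa Y_j)=\lambda_jr^{\kappa-n}Y_j,\qquad\lambda_j=\prod_{i=j}^{j+m-1}(4i^2-\kappa^2).$$
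Let $2<\kappa\leq n$ with $\lambda_0\neq0$. Define $T_\kappa$ on polynomials in $z$ by $T_\kappa Y_j=(\lambda_j/\lambda_0)Y_j$. If $F$ is a polynomial in $z$ and $T_\kappa F>0$ on $[-1,1]$, the differential inequality in Lemma \ref{lem wall} holds with $\sigma=-\mathrm{sign}\,\lambda_0$. Put
$$a=-\frac{\lambda_1}{\lambda_0}=\frac{n^2-\kappa^2}{\kappa^2},\qquad b=\frac{\lambda_2}{\lambda_0}=a\,\frac{(n+2)^2-\kappa^2}{\kappa^2-4}.$$
Then
\begin{equation}\label{T}
T_\kappa(z-s)^2=(s+az)^2+(b-a^2)z^2+\frac{1-b}{m+1}.
\end{equation}
We always have $b\geq a^2$, and $b<1$ is equivalent to $\kappa^2>n(n+2)/2$. Under that condition, Lemma \ref{lem wall} applies to $F=(z-s)^2$.

The sign of $\lambda_0$ is $(-1)^m$ for $\kappa>n-2$, and $(-1)^{m-1}$ for $n-4<\kappa<n-2$. For $n=4$, the choice $\kappa=4$ gives $\sigma=-1$ and proves (ii). The following choices give $\sigma=1$:
\begin{itemize}
\item $\sqrt{24}<\kappa<5$, if $n=6$;
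\item $\kappa=n$, if $m\geq5$ is odd;
\item $\kappa$ slightly less than $n-2$, if $m\geq6$ is even, since then $(n-2)^2>n(n+2)/2$.
\end{itemize}
By \eqref{Q growth}, the integral $\int(1+r)^{-t}|Q_g|\ud v_g$ is finite exactly when $t>\kappa$. This proves (i) for $n\neq8$.

\medskip
For $n=8$ we must correct $F$. Let $\kappa$ increase to $6$. Then $\lambda_0$ is negative and tends to $0$, while $\lambda_j$ has a non-zero limit for each $j\geq4$. Also $a\to7/9$ and $b\to14/9$, so \eqref{T} converges to
$$\Psi_s(z)=s^2-\frac19+\frac{14}9(sz+z^2).$$
Let $\ud\nu=\frac34(1-z^2)\ud z$ on $[-1,1]$. Its second and fourth moments are $1/5$ and $3/35$. Therefore
\begin{equation}\label{moments}
\Bigl(\int z^i\Psi_s\ud\nu\Bigr)_{i=0}^3=\frac1{45}\bigl(45s^2+9,\ 14s,\ 9s^2+5,\ 6s\bigr).
\end{equation}
The quadratic form $45\int(1+z)(\xi_0+\xi_1z)^2\Psi_s\ud\nu$ thus has matrix
$$\begin{pmatrix}45s^2+14s+9&9s^2+14s+5\\9s^2+14s+5&9s^2+6s+5\end{pmatrix}.$$
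The diagonal entries are positive, and the determinant is $(18s^2+4s)^2+88s^2-16s+20>0$. So the form is positive definite. The same holds with $1-z$ in place of $1+z$, since $\Psi_s(-z)=\Psi_{-s}(z)$. By the Markov--Luk\'acs theorem \cite[\S1.21]{Sz}, a polynomial $q$ of degree at most $3$ which is non-negative on $[-1,1]$ is a sum of terms $(1\pm z)(\xi_0+\xi_1z)^2$. Hence $\int q\Psi_s\ud\nu>0$ for every such $q\neq0$.

The vectors $(\int z^i\varphi\ud\nu)_{i=0}^3$, where $\varphi$ runs over the polynomials that are strictly positive on $[-1,1]$, form an open convex cone in $\mr^4$. This cone contains \eqref{moments}. Otherwise a separating hyperplane would give a non-zero $q$ of degree at most $3$ with $\int q\Psi_s\ud\nu\leq0\leq\int q\varphi\ud\nu$ for all such $\varphi$. Then $q\geq0$ on $[-1,1]$, a contradiction.

So for each $s$ we can make $\Psi_s$ strictly positive by adding a polynomial orthogonal to $Y_0,\dots,Y_3$. The same polynomial works for nearby $s$. A partition of unity in $s$ gives a finite sum
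$$R_s=\sum_{j\geq4}\gamma_j(s)Y_j,\qquad\gamma_j\in C^\infty([-1,1]),$$
such that $\Psi_s(z)+R_s(z)>0$ on $[-1,1]^2$. Define
$$\Phi_s=\sum_{j\geq4}\frac{\lambda_0}{\lambda_j}\gamma_j(s)Y_j,\qquad F=(z-s)^2+\Phi_s(z)-\Phi_s(s)-\Phi_s'(s)(z-s),$$
where the prime denotes the derivative in $z$. As $\kappa\uparrow6$, the coefficients of $\Phi_s$ tend to zero uniformly in $s$. Moreover $T_\kappa\Phi_s=R_s$, and $T_\kappa$ stays bounded on affine functions. Hence, uniformly on $[-1,1]^2$,
$$F=(z-s)^2(1+o(1)),\qquad T_\kappa F=\Psi_s+R_s+o(1).$$
For $\kappa<6$ close to $6$, Lemma \ref{lem wall} applies with $\sigma=1$.
\end{proof}

{\bf Proof of Theorem \ref{thm examples} (iii):}
\begin{proof}
Let $\eta\in C_c^\infty(B_{3/4})$ be a probability density which is positive on $\overline B_{1/2}$. Let $\phi_0$ be smooth and positive on $\mr^n$, and a constant multiple of $|x|^{-2}$ for $|x|\geq1/2$. Since $(-\Delta)^m|x|^{-2}=0$ off the origin, we can multiply $\phi_0$ by a small constant so that $|(-\Delta)^m\phi_0|\leq\eta/2$.

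Fix $L\geq n+2$. For small $h>0$, let $x_1,\dots,x_N$ be the points of $h\mathbb Z^n\cap B_{3/4}$, so that $N=O(h^{-n})$. Put
$$\ep=h^L,\qquad S_i(x)=x_i+\ep x,\qquad a_i=\frac{\eta(x_i)}{\sum_j\eta(x_j)}=O(h^n).$$
The attractor $\Lambda\subset B_{7/8}$ of the maps $S_i$ is a Cantor set. Its Hausdorff dimension is at most $\log N/\log(1/\ep)\leq(n+1)/L$. For a word $I=i_1\cdots i_k$, write $S_I=S_{i_1}\circ\cdots\circ S_{i_k}$ and $\eta_I=\ep^{-nk}\eta\circ S_I^{-1}$. Define
$$\phi=\phi_0+\Gamma*\Bigl(\eta-\sum_ia_i\eta_i\Bigr),\qquad v=\sum_I\phi\circ S_I^{-1},$$
where the last sum is over all words, including the empty one.

As $h\to0$, the convolution tends to zero uniformly on $B_2$. Indeed, $\sum a_i\eta_i\to\eta$ weakly, which handles the kernel truncated at any fixed distance $\delta$. The remaining kernel $\log^+(\delta/|x|)$ contributes at most $Ch^n\log(1/\ep)+C\delta^n$. Outside $B_2$ the convolution is $O(1/|x|)$, because the density has integral zero. So there are constants $c_0,C>0$, independent of small $h$, with
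$$\phi\geq2c_0\ \text{ on }B_1,\qquad|\phi(x)|\leq\frac C{1+|x|}\ \text{ on }\mr^n.$$

We may assume that $N\ep\leq1/2$ and $a_i\leq1/2$. Then the series for $v$ converges locally uniformly off $\Lambda$, and $|v(x)|\leq C/|x|$ for $|x|\geq1$. Near a point outside $\Lambda$, all but finitely many terms are polyharmonic, so $v$ is smooth there. We have
$$(-\Delta)^m(\phi\circ S_I^{-1})\geq\frac12\Bigl(\eta_I-\sum_i\eta_{Ii}\Bigr).$$
The right sides telescope, and so $(-\Delta)^mv\geq0$ off $\Lambda$.

Now use the identity $v=\phi+\sum_iv\circ S_i^{-1}$. For small $h$, the indices with $|x-x_i|\geq h/2$ contribute at most $CN\ep/h\leq c_0$ in absolute value. There is at most one other index. Hence
$$c_0\leq v(x)-v(S_i^{-1}x)\leq C\ \text{ on }S_i(B_1)\setminus\Lambda,\qquad|v|\leq C\ \text{ on }B_1\setminus\bigcup_iS_i(B_1).$$
Fix such an $h$. For $x\in B_1\setminus\Lambda$, let $k$ be the greatest length of a word $I$ with $x\in S_I(B_1)$. Then
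$$c_0k-C\leq v(x)\leq Ck+C,\qquad\tfrac18\ep^{k+1}\leq\mathrm{dist}(x,\Lambda)\leq2\ep^k.$$
Therefore $u=c_0^{-1}\log(1/\ep)\,v$ satisfies
$$\log\frac1{\mathrm{dist}(x,\Lambda)}-C\leq u(x)\leq C\log^+\frac1{\mathrm{dist}(x,\Lambda)}+C\qquad\text{on }B_1\setminus\Lambda.$$
Take any smooth conformal metric $g$ on $\ms^n\setminus\Lambda$ which equals $e^{2u}|dx|^2$ on $B_1\setminus\Lambda$ in stereographic coordinates. The lower bound makes $g$ complete, the upper bound gives $\tau(g)<\infty$, and $Q_g\geq0$ near $\Lambda$. Since $L$ can be arbitrarily large, the dimension of $\Lambda$ can be arbitrarily small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bra} T. Branson, Sharp inequalities, the functional determinant, and the complementary series, Trans. Amer. Math. Soc. 347 (1995), 3671--3742.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
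\bibitem{CQY} S.-Y. A. Chang, J. Qing, P. Yang, On the Chern--Gauss--Bonnet integral for conformal metrics on $\mr^4$, Duke Math. J. 103 (2000), 523--544.
\bibitem{CQY2} S.-Y. A. Chang, J. Qing, P. Yang, Compactification of a class of conformally flat 4-manifold, Invent. Math. 142 (2000), 65--93.
\bibitem{CV} S. Cohn-Vossen, K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen, Compositio Math. 2 (1935), 69--133.
\bibitem{Fa} H. Fang, On a conformal Gauss--Bonnet--Chern inequality for LCF manifolds and related topics, Calc. Var. Partial Differential Equations 23 (2005), 469--496.
\bibitem{Fin} R. Finn, On a class of conformal metrics, with application to differential geometry in the large, Comment. Math. Helv. 40 (1965), 1--30.
\bibitem{FKM} T. Futamura, K. Kishi, Y. Mizuta, Removability of sets for sub-polyharmonic functions, Hiroshima Math. J. 33 (2003), 31--42.
\bibitem{GMT} M. Ghergu, A. Moradifam, S. D. Taliaferro, Isolated singularities of polyharmonic inequalities, J. Funct. Anal. 261 (2011), 660--680.
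\bibitem{GJMS} C. R. Graham, R. Jenne, L. Mason, G. Sparling, Conformally invariant powers of the Laplacian, I: Existence, J. London Math. Soc. 46 (1992), 557--565.
\bibitem{GZ} C. R. Graham, M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003), 89--118.
\bibitem{Hu} A. Huber, On subharmonic functions and differential geometry in the large, Comment. Math. Helv. 32 (1957), 13--72.
\bibitem{Li1} M. Li, The total Q-curvature, volume entropy and polynomial growth polyharmonic functions, Adv. Math. 450 (2024), 109768; arXiv:2306.15623.
\bibitem{Li2} M. Li, The total Q-curvature, volume entropy and polynomial growth polyharmonic functions (II), arXiv:2408.03640.
\bibitem{Li3} M. Li, Conformal metrics with finite total Q-curvature revisited, arXiv:2405.09872.
\bibitem{LX} M. Li, X. Xu, A sharp isoperimetric inequality and the top order Q-curvature, arXiv:2607.06951.
\bibitem{MQ} S. Ma, J. Qing, Linear potentials and applications in conformal geometry, Anal. PDE 18 (2025).
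\bibitem{NX} C. B. Ndiaye, J. Xiao, An upper bound of the total Q-curvature and its isoperimetric deficit for higher-dimensional conformal Euclidean metrics, Calc. Var. Partial Differential Equations 38 (2010), 1--27.
\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.
\bibitem{Ta} L. Tang, Finite-point compactification and blow-down limits of conformal four-manifolds, arXiv:2612.36189.
\end{thebibliography}

\end{document}
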